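# A short counting proof of the Raviv–Tamo–Yaakobi privacy theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raviv, Tamo and Yaakobi gave a private information retrieval scheme for files replicated on the edges of a graph. Their main theorem says that the queries on any subgraph are uniformly distributed over the matrices with the right zero pattern and the right rank on every cycle. We give a short, self-contained proof. The probability of a matrix is proportional to its number of decoding vectors. The rank condition makes one decoding constraint on each cycle redundant, so these vectors can be counted on a forest. This one count gives both the support and the uniformity.

## 1. The theorem

Let $G$ be a finite loopless graph whose vertices are servers and whose edges are files. Each file is stored at its two ends. Parallel edges are allowed, and two parallel edges form a cycle. Let $\mathbb F$ be a finite field with $q\ge 3$ elements.

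To retrieve the file $\phi\in E(G)$, the user chooses, independently and uniformly,
$$
\gamma_v\in\mathbb F^*\ \ (v\in V(G)),\qquad \alpha_e\in\mathbb F^*\ \ (e\in E(G)),\qquad h\in\mathbb F\setminus\{0,1\}.
$$
Let $B$ be the $V(G)\times E(G)$ matrix whose column $e$ is zero except at the two ends of $e$, taken in a fixed order, where its entries are
$$
(\alpha_e,\,-\alpha_e)\ \text{ if } e\ne\phi,\qquad\quad (h\alpha_e,\,-\alpha_e)\ \text{ if } e=\phi .
$$
The query matrix is
$$
Q=\operatorname{diag}(\gamma)\,B .
$$
Server $v$ receives row $v$ of $Q$ and returns the corresponding linear combination of its files. The user multiplies this answer by $1/\gamma_v$ and sums over $v$. Only column $\phi$ of $B$ has nonzero sum, so the result is a known nonzero multiple of the desired file. This is the scheme of [1, Section III], where $B$ is written $I_\phi\operatorname{diag}(\alpha)$.

For a matrix $M$ and a subgraph $H$, let $M[H]$ be the submatrix with rows $V(H)$ and columns $E(H)$. Write $|C|$ for the length of a cycle $C$.

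**Theorem** (Raviv, Tamo and Yaakobi [1, Theorem 4]). *Fix $\phi\in E(G)$ and any subgraph $T$ of $G$. The support of $Q[T]$ is the set of matrices $A\in\mathbb F^{V(T)\times E(T)}$ such that*

*(a) $A_{ve}\ne0$ if and only if $v$ is an end of $e$; and*

*(b) for every cycle $C$ of $T$,*
$$
\operatorname{rank}A[C]=\begin{cases}|C| & \text{if }\phi\in E(C),\\ |C|-1&\text{if }\phi\notin E(C).\end{cases}
$$
*Moreover, $Q[T]$ is uniformly distributed on its support.*

## 2. Previous work and what is new

The scheme and its privacy against acyclic coalitions first appeared in [2]. The theorem is from [1], and I know of no other published proof of it. Later work on graph-based retrieval, such as [3, 4, 5], concerns capacity bounds and other schemes. All numbering and comparisons here refer to the December 2018 arXiv version of [1], whose proof has five parts:

1. a determinant computation for cycles (Proposition 2);
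2. a count of the singular completions of a path matrix to a cycle matrix (Lemma 13);
3. the construction of a breadth-first search in which a prescribed edge is a back edge (Lemma 14);
4. a reconstruction of $\alpha$, $\gamma$ and $h$ along that search, with separate cases for tree edges, back edges and $\phi$ (Lemma 15);
5. a second pass through the search to compute probabilities (Lemma 16).

The relevant classical tools are the description of diagonal equivalence of matrices by products around cycles, due to Engel, Saunders and Schneider [6, 7], and Zaslavsky's switching of gain graphs [8] (see also [9, Section 2]). Section 5 compares the present proof with the one that these tools suggest.

**What is new** is the proof in Section 3. It eliminates $\alpha$ and $h$ at the outset and counts only the vectors that decode a given matrix. One observation about a cycle then handles both the necessity and the sufficiency of (b), and the count that proves sufficiency also proves uniformity. The proof needs no determinants, cycle products, completion lemma or specially chosen search. It applies unchanged in every characteristic, to disconnected $T$, and whether $\phi$ is on a cycle of $T$, is a bridge of $T$, or lies outside $T$. It invokes no result from the references.

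Two ingredients are borrowed. The decoding vector $(1/\gamma_v)_v$ comes from [1], where it shows that the scheme is correct and that cycles avoiding $\phi$ are singular. Choosing scalars outward along a tree is a standard device, used in [1] and in the theory of diagonal equivalence and switching.

## 3. Proof of the theorem

Since $Q[T]$ always satisfies (a), fix a matrix $A$ satisfying (a). Say that $x\in(\mathbb F^*)^{V(T)}$ *satisfies* an edge $e$ of $T$, with ends $u$ and $v$, if
$$
x_uA_{ue}+x_vA_{ve}\quad\text{is}\quad\begin{cases}\text{zero}&\text{when } e\ne\phi,\\ \text{nonzero}&\text{when } e=\phi.\end{cases}
$$
This expression is the sum of column $e$ of $\operatorname{diag}(x)A$. Call $x$ a *decoder* of $A$ if it satisfies every edge of $T$.

**Step 1. The probability of $A$ is proportional to its number of decoders.**

The pair $(\alpha_e,-\alpha_e)$ runs exactly once through the pairs of nonzero elements with zero sum. The pair $(h\alpha_\phi,-\alpha_\phi)$ runs exactly once through the pairs of nonzero elements with nonzero sum. Hence $B[T]$ is uniform on the set $\mathcal B$ of matrices that satisfy (a) and whose column $e$ has nonzero sum exactly when $e=\phi$. It is also independent of $\gamma$.

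Condition on $\gamma_v=1/x_v$ for all $v\in V(T)$. The event $Q[T]=A$ becomes $B[T]=\operatorname{diag}(x)A$, which has probability $1/|\mathcal B|$ if $x$ is a decoder and $0$ otherwise. Averaging over $x$ gives
$$
\Pr\bigl(Q[T]=A\bigr)=\frac{\#\{\text{decoders of }A\}}{(q-1)^{|V(T)|}\,|\mathcal B|}. \tag{1}
$$

**Step 2. The rank condition makes one edge of each cycle redundant.**

In each cycle $C$ of $T$, mark one edge $e_C$: take $\phi$ if $\phi\in E(C)$, and any edge otherwise.

> **Claim.** Suppose $x$ satisfies every edge of $C$ other than $e_C$. Then $x$ satisfies $e_C$ if and only if $A[C]$ has the rank prescribed in (b).

Consider $(\operatorname{diag}(x)A)[C]$, which has the same rank as $A[C]$. List the vertices along the path $C-e_C$. This path avoids $\phi$, so its columns have sum zero. They are therefore nonzero multiples of
$$
(1,-1,0,\dots,0),\quad(0,1,-1,\dots,0),\quad\dots,\quad(0,\dots,0,1,-1),
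$$
and form a basis of the hyperplane of vectors with sum zero. So the rank is $|C|-1$ if the remaining column $e_C$ has sum zero, and $|C|$ otherwise. Since $e_C=\phi$ exactly when $\phi\in E(C)$, the claim follows.

In particular, if $A$ violates (b), then it has no decoder, and by (1) it has probability zero.

**Step 3. Count the decoders on a forest.**

Suppose $A$ satisfies (b). Starting from $T$, repeatedly pick a remaining cycle $C$ and delete $e_C$, until a forest $F$ on $V(T)$ is left. Use the same deletions for every $A$. By the claim, each deleted constraint follows from constraints still present at that moment. So the decoders of $A$ are exactly the vectors that satisfy the edges of $F$.

Root each of the $k$ trees of $F$, and choose the coordinates of $x$ outward from the roots. Each root has $q-1$ choices. If $e$ joins $v$ to its parent $u$, then $x_uA_{ue}+x_vA_{ve}$ vanishes for exactly one $x_v\in\mathbb F^*$. Thus $x_v$ has one choice if $e\ne\phi$, and $q-2$ choices if $e=\phi$. Therefore
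$$
\#\{\text{decoders of }A\}=\begin{cases}(q-1)^k&\text{if }\phi\notin E(F),\\ (q-1)^k(q-2)&\text{if }\phi\in E(F).\end{cases} \tag{2}
$$
This number is positive, since $q\ge3$, and it does not depend on $A$. By (1), all matrices satisfying (a) and (b) have the same positive probability. $\blacksquare$

## 4. Consequences

For completeness, we recover the explicit probabilities and the privacy guarantees that accompany the theorem in [1].

**Corollary 1.** *Let $T$ have $k$ components. Put $\varepsilon=1$ if $\phi$ lies on a cycle of $T$, and $\varepsilon=0$ otherwise. Every matrix in the support of $Q[T]$ has probability*
$$
(q-1)^{\,k-|V(T)|-|E(T)|}\,(q-2)^{-\varepsilon}.
$$

*Proof.* Deleting an edge of a cycle preserves the number of components, so $F$ has $k$ trees. If $\phi$ lies on a cycle of $T$, begin Step 3 with that cycle, so that $\phi$ is deleted. Otherwise $\phi$ is never deleted. Thus $\phi\in E(T)\setminus E(F)$ exactly when $\varepsilon=1$. Also, $|\mathcal B|$ equals $(q-1)^{|E(T)|}$, multiplied by $q-2$ if $\phi\in E(T)$. Substitute this and (2) into (1). $\blacksquare$

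The *view* of a set $S$ of servers consists of the full rows of $Q$ indexed by $S$. Let $T$ be the subgraph induced by $S$, and let $\sigma(\phi)$ be the set of cycles of $T$ that contain $\phi$.

**Corollary 2.** *The view determines $\sigma(\phi)$, and its distribution depends on $\phi$ only through $\sigma(\phi)$. Hence, for any prior distribution on $\phi$,*
$$
I(\mathrm{view};\phi)=H(\sigma(\phi)).
$$
*In particular, a set of servers that induces a forest learns nothing about $\phi$.*

*Proof.* By (b), $\sigma(\phi)$ is the set of cycles $C$ of $T$ for which $Q[C]$ is invertible, so the view determines it. By the theorem, the distribution of $Q[T]$ depends only on $\sigma(\phi)$.

The only other nonzero entries of the view come from edges $e$ with exactly one end $v$ in $S$. Each such entry is $\pm\gamma_v\alpha_e$ or $h\gamma_v\alpha_e$, and its $\alpha_e$ occurs nowhere else in the view. For every $\phi$, these entries are therefore uniform on $\mathbb F^*$, independent of one another and of $Q[T]$.

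So the view is conditionally independent of $\phi$ given $\sigma(\phi)$. It follows that $I(\mathrm{view};\phi)=I(\mathrm{view};\sigma(\phi))=H(\sigma(\phi))$. $\blacksquare$

## 5. Comparison with a gain-graph proof

A natural way to shorten the proof in [1] is to give each oriented edge $e=uv$ the gain $-A_{ue}/A_{ve}$ and use the methods of [6, 7, 8]. That route has four tasks:

1. Translate (b) into a condition on products of gains around cycles.
2. Prove or quote the fact that gains with product $1$ around every cycle come from a vertex potential, and apply it to $T-\phi$.
3. Recover an admissible $h$. If $\phi$ is on a cycle, one checks that the forced value is not $1$. If $\phi$ is a bridge, one rescales one side of it.
4. Prove uniformity. For fixed $h$, the matrix $Q[T]$ is uniform on an orbit of the group of row and column scalings. One must then show that the mixture of these $q-2$ distributions is uniform.

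Of these tasks, Section 3 keeps only the propagation along a forest that underlies the second. The first disappears because the claim compares ranks directly with column sums. The third disappears because $h\ne1$ is just one of the edge constraints. The fourth disappears because the propagation counts the decoders as it constructs them.

## References

[1] N. Raviv, I. Tamo and E. Yaakobi, *Private information retrieval in graph based replication systems*, arXiv:1812.01566 (December 2018). Journal version: IEEE Trans. Inform. Theory 66, no. 6 (2020).

[2] N. Raviv and I. Tamo, conference version of [1], Proc. IEEE International Symposium on Information Theory (ISIT), 2018.

[3] Z. Jia and S. A. Jafar, *On the asymptotic capacity of X-secure T-private information retrieval with graph based replicated storage*, arXiv:1904.05906.

[4] X. Kong, S. Meel, T. J. Maranzatto, I. Tamo and S. Ulukus, *New capacity bounds for PIR on graph and multigraph-based replicated storage*, arXiv:2504.20888.

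[5] V. Shanbhag and P. Krishnan, *Private information retrieval for graph-based replication with minimal subpacketization*, arXiv:2601.09957.

[6] G. M. Engel and H. Schneider, *Cyclic and diagonal products on a matrix*, Linear Algebra Appl. 7 (1973), 301–335.

[7] B. D. Saunders and H. Schneider, *Flows on graphs applied to diagonal similarity and diagonal equivalence for matrices*, Discrete Math. 24 (1978), 205–220.

[8] T. Zaslavsky, *Biased graphs. I. Bias, balance, and gains*, J. Combin. Theory Ser. B 47 (1989), 32–52.

[9] D. Funk, I. Pivotto and D. Slilaty, *Matrix representations of frame and lifted-graphic matroids correspond to gain functions*, arXiv:1609.05574.
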